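\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{center}
\textbf{\Large Contractive projections on Bergman and Fock spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The aim of this paper is to determine the contractive projections on $L^p$ spaces of holomorphic functions of one variable. The method is geometric. We attach a holomorphic map to the range of the projection and study its fibers. Until the last step, the particular domain and weight play no role.

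Let $\Omega$ be a domain, $w$ a positive continuous function on it, and $1\le p<\infty$. We write $A^p(\Omega,w)$ for the Banach space of holomorphic functions with $\|f\|^p=\int_\Omega|f|^pw<\infty$. The classical examples are the Bergman spaces $A^p_\alpha=A^p(\D,(1-|z|^2)^\alpha)$ of the unit disc, $\alpha>-1$, and the Fock space $F^p=A^p(\C,e^{-|z|^2})$.

For $p\neq2$, contractive projections on $L^p$ itself were described in terms of conditional expectations by Douglas \cite{douglas} and And\^o \cite{ando}. See \cite{survey} for the large literature that followed. Spaces of holomorphic functions have no lattice structure, and progress there has been slower. Lancien, Randrianantoanina and Ricard \cite{lrr} proved Wojtaszczyk's conjecture that the Hardy space $H^p$ has no contractive projection of finite rank greater than one. Brevig, Ortega-Cerd\`a and Seip \cite{bos} studied the projections which are Fourier multipliers. Finally Fu, Guo and Li \cite{fgl1} found all contractive projections on $H^p$: apart from those of rank one, they are weighted conditional expectations given an inner function. For Bergman spaces, projections built from isometries have been studied \cite{bj,kkma}, as have certain conditional expectations \cite{cs}, but we know of no description of all contractive projections for any $p\ne2$. The questions are the following.
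\smallskip

{\bf 1.~Structure.} What is the general form of a contractive projection on $A^p(\Omega,w)$?

One cannot argue as on the circle. The proofs in \cite{lrr} rest on the fact that a real function on the circle which is orthogonal to all analytic functions is zero. For area measure there is an infinite dimensional space of such functions.

{\bf 2.~The classical spaces.} List all contractive projections on $A^p_\alpha$ and $F^p$.

Besides the projections of rank one there are the operators
$$P_{d,r}\Big(\sum a_nz^n\Big)=\sum_{n\equiv r\ ({\rm mod}\ d)}a_nz^n ,$$
which are averages of isometries, and the similar operators centered at other points. We call these projections \emph{cyclic}. Are there others?

{\bf 3.~Finite rank and bases.} Does the analogue of Wojtaszczyk's conjecture hold? Can a Bergman space have a monotone basis?
\smallskip

We shall answer all three questions when $p$ is not an even integer. On any plane domain and for any weight, a contractive projection of rank at least two is a twisted average, with equal weights, over the fibers of a holomorphic map of \emph{finite} degree (Theorem \ref{structure}). On the classical spaces it is cyclic, with one family of exceptions. On the unweighted Bergman space with $p$ rational and greater than $2$ there are further projections. They come from finite Blaschke products with suitably restricted ramification, and we list them all (Theorem \ref{main}). Wojtaszczyk's statement holds on every bounded plane domain.

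For even $p\ge4$ the results are less complete. The general structure theorem is then false (Remark \ref{example}). We prove the classification on $A^p_\alpha$ provided that the range contains two functions with a nonconstant quotient of bounded characteristic (Theorem \ref{even}). We do not know whether this proviso can be removed. The question on bases is settled for every $p\neq 2$ and in every dimension: no Bergman space of a bounded domain has a monotone basis (Theorem \ref{basis}).

\section{The norm of $A^p(\Omega,w)$ and its first variation}
In this section $\Omega$ is a domain in $\C^n$ and $A=A^p(\Omega,w)$. Integrals with no measure indicated are taken with respect to Lebesgue measure. Convergence in $A$ implies locally uniform convergence. For a projection $P$ on $A$ we always write $Y=PA$ and $N=\ker P$.

The material here is preparatory. Lemma \ref{fourier} is a form of the uniqueness theorem of Plotkin \cite{plotkin} and Rudin \cite{rudin}. Reductions of contractive projections on subspaces of $L^p$ to conditional expectations are found in \cite{fgl1,fgl2}, and polarization for even $p$ is used in \cite{lrr}. We prove the versions that we need.

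\subsection{The orthogonality relation}
Put $J(u)=|u|^{p-2}\bar u$ for $u\in\C\setminus\{0\}$, and $J(0)=0$. Note that $J(uv)=J(u)J(v)$.

\begin{lemm}\label{orth}
A projection $P$ on $A$ is contractive if and only if
\begin{equation}\label{eq:orth}
\int_\Omega J(y)\,\kappa\,w=0\qquad\text{for all }y\in Y,\ \kappa\in N.
\end{equation}
\end{lemm}

\begin{proof}
Contractivity means that each of the convex functions $t\mapsto\|y+t\kappa\|^p$ on $\C$ has a minimum at $0$. A nonzero $y$ vanishes only on a null set. So by dominated convergence this function is differentiable at $0$, also for $p=1$, and its differential is $t\mapsto p\operatorname{Re}\big(t\int J(y)\kappa w\big)$.
\end{proof}

In particular the contractive projections of rank one are the maps $f\mapsto \|y\|^{-p}\big(\int J(y)fw\big)y$ with $y\in A\setminus\{0\}$. From now on $P$ is a nonzero contractive projection.

Suppose $p=2k$ is an even integer. Substituting $y=\sum t_jy_j$ in \eqref{eq:orth} gives a polynomial identity in the $t_j$ and $\bar t_j$. One of its coefficients yields
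\begin{equation}\label{eq:polar}
\int_\Omega y_1\cdots y_{k-1}\,\kappa\ \overline{y_k\cdots y_{2k-1}}\ w=0\qquad(y_j\in Y,\ \kappa\in N).
\end{equation}

\subsection{The singularity of $|u|^p$}
For other values of $p$ the function $|u|^p$ is not smooth at $0$, and \eqref{eq:orth} says much more.

\begin{lemm}\label{fourier}
Suppose $p$ is not an even integer. Let $\nu$ be a complex measure on $\C$ with $\int(1+|u|)^{p-1}d|\nu|<\infty$. If $\int J(u-s)\,d\nu(u)=0$ for all $s\in\C$, then $\nu=0$.
\end{lemm}

\begin{proof}
Away from $\xi=0$, the Fourier transform of the tempered distribution $|u|^p$ is
$$2^{p+2}\pi\,\frac{\Gamma(1+p/2)}{\Gamma(-p/2)}\,|\xi|^{-p-2},$$
and the constant is not zero. As $J=\frac2p\partial_u|u|^p$, the transform $\widehat J$ is smooth and nowhere zero on $\C\setminus\{0\}$. Given $\chi\in C_c^\infty(\C\setminus\{0\})$, define a Schwartz function $\psi$ by $\widehat\psi=\chi/\widehat J$. Then $J*\psi$ is the inverse Fourier transform of $\chi$. Since $|J(u-s)|\le(1+|u|)^{p-1}(1+|s|)^{p-1}$, Fubini's theorem gives $\int J*\psi\,d\nu=0$. Hence the continuous function $\widehat\nu$ vanishes off the origin, and $\nu=0$.
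\end{proof}

For $y_0\in Y\setminus\{0\}$, let $\mu$ be the finite measure on $\{y_0\neq0\}$ with density $|y_0|^pw$. Let $\Sigma_Y$ be the $\sigma$-algebra generated by the functions $y/y_0$, $y\in Y$. Conditional expectations $\E(\,\cdot\,|\,\cdot\,)$ are taken with respect to $\mu$. Note that $f/y_0\in L^p(\mu)\subset L^1(\mu)$ for $f\in A$.

\begin{defi}
We say that $P$ has property {\rm(CE)} if $Pf=y_0\,\E(f/y_0\,|\,\Sigma_Y)$ for all $y_0\in Y\setminus\{0\}$ and $f\in A$. Equivalently, $\E(\kappa/y_0\,|\,\Sigma_Y)=0$ for all such $y_0$ and all $\kappa\in N$.
\end{defi}

\begin{theorem}\label{ce}
If $p$ is not an even integer, then $P$ has property {\rm(CE)}.
\end{theorem}

\begin{proof}
Let $\kappa\in N$ and $\nu=(\kappa/y_0)\mu$. The density of $\nu$ is $J(y_0)\kappa w$. For $G=y/y_0$ with $y\in Y$ we have
$$\int J(G-s)\,d\nu=\int J(y-sy_0)\kappa w=0\qquad(s\in\C),$$
and $\int(1+|G|)^{p-1}d|\nu|<\infty$ by H\"older's inequality. By Lemma \ref{fourier}, $G_*\nu=0$. In particular $\int e^{i\operatorname{Re}G}d\nu=0$. The functions $G$ form a vector space. So the image of $\nu$ under any map $(G_1,\dots,G_m)$ has Fourier transform zero, and is zero. Thus $\nu$ vanishes on an algebra of sets generating $\Sigma_Y$, hence on $\Sigma_Y$.
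\end{proof}

\subsection{Multipliers of the range}
The next lemma holds for even $p\geq4$ as well.

\begin{lemm}\label{mult}
Let $p\neq2$. There is a linear contraction $T:H^\infty(\Omega)\to H^\infty(\Omega)$ such that
$$P(hy)=(Th)\,y\qquad\text{for all }h\in H^\infty(\Omega),\ y\in Y.$$
If $\dim Y<\infty$, then every $Th$ is constant.
\end{lemm}

\begin{proof}
Fix $y_0\in Y\setminus\{0\}$ and put $Th=P(hy_0)/y_0$. If $p$ is not an even integer, Theorem \ref{ce} gives $P(hy)=y\,\E(h\,|\,\Sigma_Y)=(Th)y$. If $p=2k\ge4$, put $\kappa=hy-P(hy)$, $\kappa_0=hy_0-P(hy_0)$ and
$$v=y_0^{k-2}\big(y_0P(hy)-yP(hy_0)\big)=y_0^{k-2}(y\kappa_0-y_0\kappa).$$
Using the second expression for $v$ and the first for $\bar v$, we get $\int|v|^2w=0$ from \eqref{eq:polar}. So again $P(hy)=(Th)y$.

By induction $(Th)^my_0$ lies in $Y$ and has norm at most $\|h\|_\infty^m\|y_0\|$. Evaluate at a point where $y_0\ne0$ and let $m\to\infty$. This gives $|Th|\le\|h\|_\infty$, so $Th$ extends holomorphically to $\Omega$. If $\dim Y<\infty$, multiplication by $Th$ has an eigenvector in $Y$, which forces $Th$ to be constant.
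\end{proof}

\section{Counting the Points in the Fibers of $\varphi_Y$}
Now let $\Omega\subset\C$ and $\dim Y\ge2$. Away from the common zeros of $Y$ we have the map
$$\varphi_Y:z\longmapsto\{y\in Y\mid y(z)=0\}\in\mathbb PY^* .$$
Its fibers are countable. Property (CE) says that $P$ averages over them, with weights which are so far only measurable functions.
\smallskip

\noindent{\bf Question:} Can the fibers be infinite, and what are the weights?
\smallskip

\noindent{\bf Idea:} The fiber through $a$ lies in the zero set of an element of $Y$. Dividing that element by $z-a$, we get a function in $A$ which vanishes on the whole fiber except at $a$. Applying $P$ to it isolates the weight of $a$, and shows that this weight is holomorphic in $a$. Being real, it must be constant. (Such difference quotients are familiar from the study of commutants of analytic multiplication operators; compare \cite{cowen}.)
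\smallskip

We first write conditional expectations as sums. Fix $y_0\in Y\setminus\{0\}$ and the measure $\mu$ as before. Let $F_1,F_2,\dots$ be meromorphic functions on $\Omega$, holomorphic where $y_0\neq0$, with $F=F_1$ nonconstant. Let $\Sigma$ be the $\sigma$-algebra that they generate. The set $\Omega_0=\{y_0\ne0,\ F'\neq0\}$ has discrete complement in $\Omega$. For $z\in\Omega_0$ put
$$[z]=\{z'\in\Omega_0\mid F_j(z')=F_j(z)\text{ for all }j\},$$
$$\rho=\frac{|y_0|^pw}{|F'|^2},\qquad Sg(z)=\sum_{z'\in[z]}\rho(z')g(z').$$

\begin{lemm}\label{fiber}
$(i)$ If $g\in L^1(\mu)$, then $S|g|<\infty$ almost everywhere. If moreover $\E(g\,|\,\Sigma)=0$, then $Sg=0$ almost everywhere.

$(ii)$ Let $g_a\in L^1(\mu)$, $a\in\Omega$, be Borel functions with $\E(g_a\,|\,\Sigma)=0$. Suppose that $g_a(z)$ is continuous in $a$ for each $z\in\Omega_0$, and that locally in $a$ the functions $|g_a|$ have a common $\mu$-integrable majorant. Then $Sg_a(a)=0$ for almost every $a$.

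$(iii)$ The union of the classes $[z]$ which meet a given null set is a null set.

$(iv)$ For all $z\in\Omega_0$ outside a countable set and all $z'\in[z]$, there is a biholomorphic germ $\sigma$ with $\sigma(z)=z'$ and $F_j\circ\sigma=F_j$ for all $j$.
\end{lemm}

\begin{proof}
Cover $\Omega_0$ by countably many discs $U\subset\Omega_0$ on which $F$ is injective.

$(i)$ For a Borel set $V\subset U$ let $\widetilde V=\bigcup_{z\in V}[z]$. It is defined in $\Omega_0$ by the conditions $F\in F(V)$ and $F_j=F_j\circ(F|_U)^{-1}\circ F$ for all $j$. So it belongs to $\Sigma$ up to a countable set. The change of variables $s=F(z)$, made on $\widetilde V$ and on $V$, gives
$$\int_{\widetilde V}g\,d\mu=\int_V Sg\,|F'|^2 ,$$
first for $g\geq0$ and then for $g\in L^1(\mu)$. Both assertions follow.

$(ii)$ Choose countably many majorants $g^*$, valid on open sets of parameters which cover $\Omega$. By $(i)$, for almost every $z$ all the sums $Sg^*(z)$ are finite, and $Sg_a(z)=0$ for all $a$ in a countable dense set. By dominated convergence in the sum, $Sg_a(z)=0$ for these $z$ and all $a$. Take $a=z$.

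$(iii)$ Images and preimages of null sets under $F$ are null sets.

$(iv)$ For two of our discs, $\sigma=(F|_{U'})^{-1}\circ F$ is defined on an open subset of $U$. On each component of this subset, $F_j\circ\sigma-F_j$ either vanishes identically or has countably many zeros. Discard all zeros of the second kind.
\end{proof}

\begin{theorem}\label{structure}
Let $\Omega\subset\C$ be any domain, and let $P$ be a contractive projection on $A^p(\Omega,w)$ of rank at least two. Suppose that $p$ is not an even integer or, more generally, that $P$ has property {\rm(CE)}. Then there is an integer $d\ge1$ with the following properties.

$(a)$ For almost every $z$ the fiber of $\varphi_Y$ through $z$ has exactly $d$ points. Each of them is $\sigma(z)$ for a biholomorphic germ $\sigma$ with $\varphi_Y\circ\sigma=\varphi_Y$.

$(b)$ For every such germ and every $y\in Y$,
\begin{equation}\label{eq:measure}
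|y\circ\sigma|^p\,(w\circ\sigma)\,|\sigma'|^2=|y|^pw .
\end{equation}

$(c)$ For every $y\in Y\setminus\{0\}$, every $f\in A$ and almost every $z$,
\begin{equation}\label{eq:average}
Pf(z)=\frac{y(z)}{d}\sum_{\varphi_Y(z')=\varphi_Y(z)}\frac{f(z')}{y(z')} .
\end{equation}
\end{theorem}

\begin{proof}
Choose $y_0,y_1,\ldots\in Y$ with dense span, such that $y_0$ and $y_1$ are linearly independent, and put $F_j=y_j/y_0$. Every $y/y_0$ with $y\in Y$ is a pointwise limit of linear combinations of $1$ and the $F_j$. Hence $\Sigma=\Sigma_Y$, and $y/y_0$ is constant on each class $[z]$. For $z\in\Omega_0$, the fiber of $\varphi_Y$ through $z$ is $[z]$ unless $F(z)$ is a critical value of $F$. This excludes only countably many $z$.

Consider
$$f_a(z)=\frac{y_1(z)y_0(a)-y_0(z)y_1(a)}{z-a},$$
a holomorphic function on $\Omega\times\Omega$. Let $D=\{|a-a_0|\le r\}\subset\Omega$ and $M=\sup_{a\in D}|f_a|$. Then $M$ is bounded on a compact neighborhood of $D$, and $M\le C(|y_0|+|y_1|)$ elsewhere. So $M\in L^p(w)$. By Cauchy's estimates, $f_a=\sum_m(a-a_0)^mc_m$ with $c_m\in A$ and $|c_m|\le r^{-m}M$. Therefore
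$$Pf_a=\sum_m(a-a_0)^mPc_m\qquad(|a-a_0|<r),$$
and $Pf_a(z)$ is holomorphic in $(z,a)$. For $|a-a_0|\le r/2$ the functions $|f_a-Pf_a|$ have the common majorant $\sum(r/2)^m|c_m-Pc_m|\in L^p(w)$. By (CE), Lemma \ref{fiber}$(ii)$ applies to $g_a=(f_a-Pf_a)/y_0$.

Let $a\in\Omega_0$. The function $f_a$ vanishes on $[a]\setminus\{a\}$, while $f_a(a)=y_0(a)^2F'(a)\neq0$. The function $Pf_a/y_0$ is constant on $[a]$. So the equation $Sg_a(a)=0$ reads
$$\frac{Pf_a(a)}{f_a(a)}=\frac{\rho(a)}{S1(a)}\qquad\text{for almost every }a.$$
The left side is holomorphic on the connected open set $\Omega_0$. The right side lies in $(0,1]$ almost everywhere, by Lemma \ref{fiber}$(i)$. Hence the left side is a constant $\theta\in(0,1]$.

By Lemma \ref{fiber}$(iii)$, for almost every $z$ we have $\rho(z')=\theta\,S1(z)$ for all $z'\in[z]$. Summing over $z'$, we see that $[z]$ has exactly $d=1/\theta$ points. With Lemma \ref{fiber}$(iv)$ this proves $(a)$.

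We also see that $\rho$ is constant on almost every class. So $\rho\circ\sigma=\rho$ for any germ $\sigma$ as in $(a)$. Since $(F'\circ\sigma)\sigma'=F'$, this is \eqref{eq:measure} for $y_0$. Lemma \ref{fiber}$(i)$, applied to $(f-Pf)/y_0$, now gives \eqref{eq:average} for $y_0$. Both formulas pass to any $y$, because $y/y_0$ is constant on the fibers.
\end{proof}

The same device gives a criterion for (CE) when $p$ is even.

\begin{lemm}\label{evence}
Let $p=2k\geq4$ and $\Omega\subset\C$. If $bY\subset Y$ for some nonconstant $b\in H^\infty(\Omega)$, then $P$ has property {\rm(CE)}.
\end{lemm}

\begin{proof}
Fix $y_0\in Y\setminus\{0\}$. The functions $h_a(z)=(b(z)-b(a))/(z-a)$ depend continuously on $a$ in $H^\infty(\Omega)$. We use Lemma \ref{fiber} with $F_1=b$, and with $F_2,F_3,\dots$ the functions $Th_a$ for $a$ in a countable dense set. Then every $Th_a$ is constant on each class. Every polynomial in the $F_j$ is bounded and multiplies $Y$ into itself.

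Let $q_1,q_2$ be such polynomials, $y\in Y$, $G=y/y_0$ and $\kappa\in N$. By \eqref{eq:polar},
$$\int q_1\bar q_2\,\overline G\,\frac{\kappa}{y_0}\,d\mu=\int (q_1y_0)\,y_0^{k-2}\,\kappa\ \overline{(q_2y)\,y_0^{k-1}}\ w=0 .$$
The Stone--Weierstrass theorem then gives
\begin{equation}\label{eq:evenE}
\E\big(\overline G\kappa/y_0\,\big|\,\Sigma\big)=0 .
\end{equation}
Take $\kappa=(h_a-Th_a)y_0$. Since $h_a$ vanishes on $[a]\setminus\{a\}$, Lemma \ref{fiber}$(ii)$ gives
$$\rho(a)\,b'(a)\,\overline{G(a)}=Th_a(a)\ S\overline G(a)\qquad\text{for almost every }a.$$
Dividing by the same identity for $G=1$, we obtain $G=SG/S1$ almost everywhere.

A $\Sigma$-measurable function is constant on classes. So Lemma \ref{fiber}$(i)$, applied to $G-\E(G\,|\,\Sigma)$, shows that $SG/S1=\E(G\,|\,\Sigma)$. Thus $\Sigma_Y\subset\Sigma$ up to null sets, and \eqref{eq:evenE} for $G=1$ proves (CE).
\end{proof}

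\section{Contractive Projections on the Classical Spaces}
An automorphism $\phi$ of $\D$ induces the surjective isometry $f\mapsto(f\circ\phi)(\phi')^{(2+\alpha)/p}$ of $A^p_\alpha$. A translation of $\C$ induces the surjective isometry $f\mapsto f(z+c)e^{-(2\bar cz+|c|^2)/p}$ of $F^p$.

\begin{defi}
$(i)$ A projection on $A^p_\alpha$ or $F^p$ is \emph{cyclic} if it is conjugate, by one of these isometries, to
$$P_{d,r}f(z)=\frac1d\sum_{j=0}^{d-1}\omega^{-jr}f(\omega^jz),\qquad\omega=e^{2\pi i/d},$$
for some $0\le r<d$. Such a projection is contractive and has infinite rank.

$(ii)$ A \emph{$p$-pair} $(B,u)$ consists of a finite Blaschke product $B$ of degree $d\geq1$ and a meromorphic function $u$ on $\D$, such that $|u|^p=|B|^\beta|B'|^2$ for some real $\beta$. We put
$$E_{B,u}f(z)=\frac{u(z)}{d}\sum_{B(z')=B(z)}\frac{f(z')}{u(z')} .$$
\end{defi}

\begin{rema}
Write $e_a$ for the local degree of $B$ at $a$. Given $B$ and $\beta$, the function $u$ must be $B^{\beta/p}(B')^{2/p}$ up to a unimodular constant. It exists if and only if $2(e_a-1)/p\in\Z$ whenever $B(a)\ne0$, and $(\beta e_a+2e_a-2)/p\in\Z$ whenever $B(a)=0$. So $p$-pairs are described by explicit conditions on the ramification of $B$. For $p=2$ and $u=B'$, the range of $E_{B,u}$ is the reducing subspace found by Hu, Sun, Xu and Yu \cite{hsxy}.
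\end{rema}

\begin{lemm}\label{converse}
Let $p>2$. For every $p$-pair, $E_{B,u}$ is a contractive projection of infinite rank on $A^p_0$. If $p$ is rational, some of these projections are not cyclic.
\end{lemm}

\begin{proof}
For $f\in A^p_0$ let $g(s)$ be the mean of $f/u$ over $B^{-1}(s)$. It is meromorphic on $\D$, and $E_{B,u}f=u\cdot(g\circ B)$. By change of variables and convexity,
$$\int|E_{B,u}f|^p=d\int|g(s)|^p|s|^\beta\le\int\sum_{B(z)=s}\Big|\frac{f(z)}{u(z)}\Big|^p|s|^\beta=\int|f|^p .$$
As $p>2$, a meromorphic function in $L^p$ has no poles. So $E_{B,u}$ is a contraction of $A^p_0$, and it is clearly idempotent. Its range $Y$ contains $uB^m$ for all large $m$. Hence it has infinite rank, and the generic fibers of $\varphi_Y$ are those of $B$.

For a cyclic projection they are the fibers of $\phi^d$, for an automorphism $\phi$. In that case $B$ is $\phi^d$ followed by an automorphism, so it has at most one critical point in $\D$. If $p$ is rational, choose $e\ge2$ with $2(e-1)/p\in\Z$ and put
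$$B(z)=\Big(\frac{2z^e-1}{2-z^e}\Big)^e .$$
Then $B'$ has $e+1$ distinct zeros in $\D$, each of order $e-1$. So $(B,(B')^{2/p})$ is a $p$-pair whose projection is not cyclic.
\end{proof}

In the next three lemmas $P$ is a contractive projection of rank at least two with property (CE). We keep the notation of Theorem \ref{structure} and its proof.

\begin{lemm}\label{curved}
If $A=F^p$, or $A=A^p_\alpha$ with $\alpha\ne0$, then $P$ is cyclic.
\end{lemm}

\begin{proof}
Applying $\Delta\log$ to \eqref{eq:measure} gives $\big((\Delta\log w)\circ\sigma\big)|\sigma'|^2=\Delta\log w$. So each germ $\sigma$ is a local isometry of the Euclidean, respectively the Poincar\'e, metric. It therefore extends to a global holomorphic isometry.

Let $\Gamma$ be the group of holomorphic isometries which leave every $y/y_0$ invariant. By $(a)$, almost every fiber lies in a $\Gamma$-orbit. On the other hand, finitely many distinct elements of $\Gamma$ send almost every $z$ to distinct points of its fiber. Hence $|\Gamma|=d$, and almost every fiber is an orbit.

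A finite group of isometries has a fixed point. After conjugating $P$ we may assume that this point is $0$, so that $\Gamma$ is generated by $z\mapsto\omega z$. By \eqref{eq:measure}, $|y_0(\omega z)|=|y_0(z)|$. Hence $y_0(\omega z)=\omega^ry_0(z)$ for some $r$, and \eqref{eq:average} says that $P=P_{d,r}$.
\end{proof}

For $w=1$ this argument gives nothing, and we must construct the quotient map.

\begin{lemm}\label{blaschke}
If $\Omega=\D$, there is a Blaschke product $B$ of degree $d$ such that, for almost every $z$, the fibers of $\varphi_Y$ and of $B$ through $z$ coincide.
\end{lemm}

\begin{proof}
Apply \eqref{eq:average} to $f=z^jy_0$ and use Lemma \ref{fiber}$(iii)$. We get a set $X\subset\Omega_0$ of full measure, which is a union of fibers of $\varphi_Y$ with $d$ points, and on which the power sums $\sum_{z'\in[z]}(z')^j$, $1\le j\le d$, agree with the holomorphic functions $d\cdot T(z^j)$. By Newton's identities there is a monic polynomial $Q(z,\zeta)$ in $\zeta$, with coefficients holomorphic in $z\in\D$, such that
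$$Q(z,\zeta)=\prod_{z'\in[z]}(\zeta-z')\qquad(z\in X).$$
By continuity of the roots, $Q(\cdot,\zeta)$ has no zero in $\D$ when $|\zeta|>1$. For $|\zeta|=1$ it does not vanish on $X$, so it has no zero either, by Hurwitz's theorem. Thus for every $z\in\D$ the roots $\zeta_1(z),\dots,\zeta_d(z)$ of $Q(z,\cdot)$ lie in $\D$. Fix $b\in X$ and put
$$B(z)=\prod_{i=1}^d\frac{\zeta_i(z)-b}{1-\bar b\,\zeta_i(z)} .$$
This is a holomorphic map $\D\to\D$, constant on the classes in $X$.

Suppose that $z_m\in X$ tends to a point $z$ of the closed disc, and that $z_m'\in[z_m]$ tends to $z'\in\D$. By symmetry $Q(z'_m,z_m)=0$, and so
\begin{equation}\label{eq:sym}
Q(z',z)=0 .
\end{equation}
In particular $z\in\D$. Hence $|B(z)|\to1$ as $|z|\to1$, first within $X$ and then, by density, without restriction. So $B$ is a finite Blaschke product.

If $B(z)=0$, then $b$ is a root of $Q(z,\cdot)$. By continuity of the roots and \eqref{eq:sym}, $Q(b,z)=0$, that is, $z\in[b]$. Near such a point the roots are simple. The root passing through $b$ is then a holomorphic function $\sigma$ with $F\circ\sigma=F$, so $\sigma'(z)=F'(z)/F'(b)\ne0$. Thus $B$ has exactly $d$ zeros, all simple. A class in $X$ has $d$ points and lies in a fiber of $B$, so it is the whole fiber.
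\end{proof}

\begin{lemm}\label{flat}
If $A=A^p_0$, then $P=E_{B,u}$ for a $p$-pair $(B,u)$. If moreover $p<2$ or $p$ is irrational, then $P$ is cyclic.
\end{lemm}

\begin{proof}
Let $B$ be as in Lemma \ref{blaschke}. Call $v\in\D$ \emph{full} if all points of $B^{-1}(v)$ are critical, and \emph{mixed} if some but not all are. Counted with multiplicity, $B$ has $d-1$ critical points in $\D$. A full value accounts for $d-\#B^{-1}(v)\ge d/2$ of them. So there is at most one full value. After composing $B$ with an automorphism, we may assume that no $v\neq0$ is full.

By $(a)$ and \eqref{eq:measure}, $|y_0|^p=|B'|^2\,(\lambda\circ B)$ for a function $\lambda$ such that $\log\lambda$ is harmonic outside a discrete subset of $\D$. If $B(a)=v$, then near $v$ the function $\lambda(s)$ is comparable to $|s-v|^{p\tau_v-2}$, where
\begin{equation}\label{eq:tau}
\tau_v=\frac{\ord_ay_0+2/p}{e_a} .
\end{equation}
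In particular this number is the same for all $a\in B^{-1}(v)$.

For $v\ne0$ we can choose $a$ with $e_a=1$, so $\tau_v-2/p$ is a nonnegative integer. Let $g$ be holomorphic on $\D$, with $g(0)\neq0$ and with a zero of exactly this order at each $v\neq0$. Put $\beta=p\tau_0-2$. Then $\log\lambda-\beta\log|s|-p\log|g|$ has only removable singularities, so it is harmonic on $\D$. Multiplying $g$ by a zero-free function, we may assume that it vanishes. Now $u=y_0/(g\circ B)$ satisfies $|u|^p=|B|^\beta|B'|^2$, and \eqref{eq:average} becomes $P=E_{B,u}$.

Suppose that $v$ is mixed. Choose $a,b\in B^{-1}(v)$ with $e_a=1$ and $e_b=e\geq2$, and let $m=\ord_ay_0$. By \eqref{eq:tau},
$$\ord_by_0=em+2(e-1)/p .$$
So $2(e-1)/p$ is an integer, and $p$ is rational. If $p<2$, this integer is at least $e$. Then $\tilde u=y_0/(B-v)^{m+1}$ has a pole at $a$ and is holomorphic at $b$. Choose a polynomial $f$ such that $f/\tilde u$ is holomorphic near $B^{-1}(v)$, equal to $1$ at $b$, and equal to $0$ at the other points of $B^{-1}(v)$. Formula \eqref{eq:average} is unchanged when $y_0$ is replaced by $\tilde u$. It gives $Pf(z)/\tilde u(z)\to e/d$ as $z\to a$. So $Pf$ has a pole, which is absurd.

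Thus if $p<2$ or $p$ is irrational, there is no mixed value, and all critical points lie over $0$. Then $d-\#B^{-1}(0)=d-1$, so $B=\phi^d$ for an automorphism $\phi$. After conjugating $P$, the fibers are the orbits of $z\mapsto\omega z$. We conclude as in Lemma \ref{curved}.
\end{proof}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $1\le p<\infty$, not an even integer, and let $A$ be $F^p$ or $A^p_\alpha$ with $\alpha>-1$.

$(1)$ If $A=A^p_0$ and $p$ is a rational number greater than $2$, the contractive projections on $A$ of rank at least two are exactly the operators $E_{B,u}$, where $(B,u)$ is a $p$-pair. Not all of them are cyclic.

$(2)$ In all other cases, the contractive projections on $A$ of rank at least two are exactly the cyclic ones.
\end{theorem}

\begin{proof}
Property (CE) holds by Theorem \ref{ce}. Apply Lemmas \ref{converse}, \ref{curved} and \ref{flat}.
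\end{proof}

For even $p$ we obtain the same list under a condition on the range. It holds, for example, if the range contains two linearly independent functions from a Hardy space.

\begin{theorem}\label{even}
Let $p\ge4$ be an even integer and $P$ a contractive projection on $A^p_\alpha$. Suppose that its range contains nonzero functions $y_0,y_1$ such that $y_1/y_0$ is nonconstant and of bounded characteristic. Then $P$ is cyclic if $\alpha\neq0$, and $P=E_{B,u}$ for a $p$-pair $(B,u)$ if $\alpha=0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{evence}, \ref{curved} and \ref{flat}, it suffices to show that some $Th$ is nonconstant. Suppose that all of them are constant. By \eqref{eq:orth}, $Th=\|y_0\|^{-p}\int h|y_0|^pw$. So $T$ is a weak-star continuous functional on $H^\infty$, with $T1=1$.

Write $y_1/y_0=h_1/h_0$, where $h_0,h_1\in H^\infty$ have no common inner factor. For $h\in H^\infty$, applying $P$ to $hh_0y_1=hh_1y_0$ gives $T(hh_0)y_1=T(hh_1)y_0$. Hence $T(hh_0)=T(hh_1)=0$. Every nonzero weak-star closed ideal of $H^\infty$ is generated by an inner function \cite[Chapter II, \S7]{garnett}. So $h_0H^\infty+h_1H^\infty$ is weak-star dense, and $T=0$. This is a contradiction.
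\end{proof}

We turn to question {\bf 3}.

\begin{theorem}\label{basis}
Let $\Omega\subset\C^n$ be a bounded domain, $1\le p<\infty$, $p\ne2$, and $A=A^p(\Omega,w)\ne0$.

$(1)$ If $n=1$ and $p$ is not an even integer, every contractive projection of finite rank on $A$ has rank at most one.

$(2)$ No sequence of contractive projections of finite rank converges strongly to the identity of $A$. In particular $A$ has no monotone basis, and no monotone finite dimensional decomposition.
\end{theorem}

\begin{proof}
$(1)$ Suppose $2\le\dim Y<\infty$. By Lemma \ref{mult} the functions $T(z^j)$ are constant. By \eqref{eq:average}, almost all fibers then have the same first $d$ power sums. So they are one and the same finite set, which is impossible.

$(2)$ Let $P_m$ be such a sequence. Take $f\in A\setminus\{0\}$, and put $f_m=P_mf$ and $h=z_1$. By Lemma \ref{mult}, $P_m(hf_m)=c_mf_m$ with constants $|c_m|\le\|h\|_\infty$. On the other hand
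$$\|P_m(hf_m)-hf\|\le\|h\|_\infty\|f_m-f\|+\|P_m(hf)-hf\|\longrightarrow0 .$$
Hence $hf=cf$ for a constant $c$, which is absurd.
\end{proof}

\begin{rema}\label{example}
Without property (CE), Theorem \ref{structure} fails for every even $p=2k$. Let $\Omega=\C$ and $w_0=(1+|z|)^{-2p-3}$. If $w=w_0$ outside $\D$, then $A^p(\C,w)$ consists of the polynomials of degree at most two. Let $P$ be the projection onto $Y=\operatorname{span}(1,z^2)$ with kernel $\C(z+\varepsilon)$.

On the polynomials of degree at most $2k$, let $L_\varepsilon$ be the linear map which fixes the even polynomials and sends $(z+\varepsilon)z^{2j}$ to $z^{2j+1}$. It tends to the identity as $\varepsilon\to0$. The functions $z^i\bar z^j$ are linearly independent on $\D$. So for small $\varepsilon\neq0$ there is a weight $w$, equal to $w_0$ outside $\D$, such that
$$\int f\bar g\,w=\int L_\varepsilon f\ \overline{L_\varepsilon g}\ w_0$$
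for all polynomials $f,g$ of degree at most $2k$. Even and odd polynomials are orthogonal for $w_0$. Hence \eqref{eq:orth} holds for $w$, and $P$ is contractive. But $Pz=-\varepsilon$, whereas \eqref{eq:average} would give $Pz=0$.
\end{rema}

\end{document}
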